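\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\sL}{\mathscr L}
\newcommand{\cG}{\mathcal G}
\newcommand{\im}{{\rm i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the $t^\epsilon$ bound\\ for linear Schr\"odinger equations on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that, on any flat torus, the Sobolev norms of the solutions of a linear Schr\"odinger equation with a smooth time dependent potential grow more slowly than every power of time. This theorem is due to Bourgain for the standard torus and to Berti and Maspero in general.

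The cluster decomposition of the spectrum is replaced by one explicit function on the dual lattice, defined as a maximum over subspaces. The normal form is replaced by an $L^2$ energy estimate for a cutoff of the solution in space-time frequency.
\end{abstract}

\section{Introduction}

A real potential which depends on time preserves the $L^2$ norm of a Schr\"odinger wave, but it may push the wave towards higher and higher frequencies. Bourgain \cite{Bou99} discovered that on the standard torus this transfer is extremely slow if the potential is smooth. Berti and Maspero \cite{BM19} proved the same on every flat torus
$$
\T^d_\sL := \R^d/\sL \, , \qquad \sL \subset \R^d \ \text{ a lattice of rank } d \, .
$$
The purpose of this paper is to give an elementary proof of their result. The equation is
\begin{equation}\label{sch}
\im \partial_t \psi = -\Delta \psi + V(t,x)\psi \, , \qquad x \in \T^d_\sL \, .
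\end{equation}
The spatial frequencies form the dual lattice
$\Lambda := \{ j \in \R^d \colon j \cdot v \in 2\pi\Z \ \ \forall v \in \sL \}$,
and the free wave $e^{\im (j\cdot x - |j|^2 t)}$ has space-time frequency
$$
\Phi(j) := (-|j|^2, j) \in \R \times \Lambda \, .
$$
All lengths and distances are euclidean.

The proof rests on two observations. The first is geometric. Given $R$ large, one can modify $|j|^2$ by at most a fixed power of $R$ so as to obtain a function $F(j)$ which is \emph{exactly} conserved when $\Phi(j)$ makes a step of length at most $R$. The function is given by the formula \eqref{defF}, and its invariance is checked in a few lines.

The second observation is analytic. A sublevel set of $F$ determines a barrier in $\R \times \Lambda$, of width comparable to $R$, which separates low from high spatial frequencies and stays away from all the points $\Phi(j)$. On the barrier the symbol of $\im\partial_t + \Delta$ is much larger than $V$. Hence the space-time Fourier transform of a damped solution is $O(R^{-\infty})$ in the middle of the barrier. The part of the solution lying beyond the middle then solves the same equation with a negligible source, and it is small by the $L^2$ energy estimate.

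\subsection{The $t^\epsilon$ bound on the Sobolev norms}

For $\psi = \sum_{j \in \Lambda} \psi_j e^{\im j \cdot x}$ let $\|\psi\|_r^2 := \sum_{j} \la j \ra^{2r} |\psi_j|^2$ be the squared norm of $H^r = H^r(\T^d_\sL)$, where $\la j \ra := (1+|j|^2)^{1/2}$. If $V$ is real, bounded and continuous, then for each $\psi_0 \in L^2$ equation \eqref{sch} has a unique solution $\psi(t) = U(t)\psi_0$ in $C(\R, L^2)$, and $U(t)$ is unitary. Indeed $e^{-\im t \Delta}\psi(t)$ solves a linear differential equation in $L^2$ with the bounded, selfadjoint, strongly continuous generator $e^{-\im t\Delta} V(t) e^{\im t \Delta}$.

\begin{theorem}[Growth of Sobolev norms]\label{thm:main}
Let $\T^d_\sL$ be any flat torus and let $V \in C^\infty(\R \times \T^d_\sL, \R)$ be bounded together with each of its derivatives in $(t,x)$. For all $r, \epsilon > 0$ there are constants $C_r, C_{r,\epsilon}$ such that the solution of \eqref{sch} with $\psi(0) = \psi_0 \in H^r$ satisfies
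\begin{equation}\label{growth}
\|\psi(t)\|_r \leq C_r \|\psi_0\|_r + C_{r,\epsilon} \la t \ra^\epsilon \|\psi_0\|_0 \, , \qquad \forall t \in \R \, .
\end{equation}
In particular $\|\psi(t)\|_r \leq (C_r + C_{r,\epsilon}) \la t \ra^\epsilon \|\psi_0\|_r$.
\end{theorem}

The last inequality is Theorem 1.1 of \cite{BM19}. There it is written on the standard torus, after a linear change of variables which replaces the Sobolev norms by equivalent ones. The construction of quasi-periodic solutions in \cite{BM19} is a separate result, which we do not treat.

The earlier proofs known to us follow one of two routes. Bourgain \cite{Bou99} replaces $V$ by a potential which is periodic in time and studies the localization of the Floquet solutions. This method was refined by Wang \cite{Wan08} to get logarithmic bounds on the circle. Delort \cite{Del10} found a simpler route, which conjugates the equation to a block diagonal one up to a smoothing remainder, by a normal form of arbitrarily high order in suitable classes of operators. Berti and Maspero apply his theorem. Normal forms are also used by Bambusi-Langella-Montalto \cite{BLM22} and Bambusi-Langella \cite{BL22} for unbounded perturbations, and by Fang-Zhang \cite{FZ12} and, very recently, Wu-Xue \cite{WX26} for ultradifferentiable potentials.

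Both routes require a partition of the lattice into separated clusters. The one used by Bourgain \cite{Bou98,Bou99} is attributed to Granville and Spencer; see \cite{BZ25} for its history. Its extension to flat tori in \cite{BM19} is obtained by bounding the length of chains of points $\Phi(j)$, through an induction on the dimension spanned by their subchains. In \cite{BLM22,BL22} the partition comes instead from the geometric part of Nekhoroshev's theorem \cite{Nek77}.

Our proof needs no chains, no Floquet solutions and no normal form, and it estimates the flow only in $L^2$. Its tools are Hadamard's inequality, Taylor's formula and Plancherel's theorem. Several of the underlying ideas are nevertheless borrowed. That the separation of the points $\Phi(j)$ localizes solutions in space-time frequency is Bourgain's idea. Treating time as one more variable goes back to Howland \cite{How74}, and damping by $e^{-t/T}$ is customary in quantum dynamics, see e.g.\ \cite{DT07}. The decay inside the barrier is a simple estimate of Combes-Thomas type \cite{CT73}. On the geometric side, thresholds increasing with the dimension of the resonance are taken from Nekhoroshev's construction, in which the component of $j$ orthogonal to the resonance is conserved (see \cite{BLM22}), and the determinant bound \eqref{height} plays the role of Lemma 2.7 of \cite{BM19}. What we have not found in the literature is the maximum formula \eqref{defF}, which selects the resonant subspace automatically, and the direct derivation of Proposition \ref{prop:leak} from the barrier.

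\section{Growth of Sobolev norms}

Set $\kappa := d(d+3)$. All that we need to know about the lattice is the following.

\begin{proposition}[A conserved quantity]\label{prop:F}
There is $R_0 = R_0(\Lambda) \geq 1$ such that, for each $R \geq R_0$, there is a function $F \colon \Lambda \to \R$ with the following properties:
\begin{itemize}
\item[(1)] $|j|^2 \leq F(j) \leq |j|^2 + R^{2\kappa}$ for all $j \in \Lambda$;
\item[(2)] if $|\Phi(j) - \Phi(j')| \leq R$, then $F(j) = F(j')$.
\end{itemize}
\end{proposition}

From it we shall derive a bound on the mass which travels from low to high frequencies. Let $\Pi_{\leq N}$ and $\Pi_{>N}$ be the orthogonal projectors of $L^2(\T^d_\sL)$ on the modes $|j| \leq N$ and $|j| > N$.

\begin{proposition}[Transfer to high frequencies]\label{prop:leak}
Let $V$ be as in Theorem \ref{thm:main}. For each integer $m \geq 1$ there is $C_m > 0$ such that
\begin{equation}\label{leak}
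\| \Pi_{>4N} \, U(t) \, \Pi_{\leq N} \|_{L^2 \to L^2} \leq C_m \la t \ra^{1/2} N^{-m} \, , \qquad \forall N \geq 1 \, , \ \ \forall t \in \R \, .
\end{equation}
\end{proposition}

The two propositions are proved in sections \ref{sec:F} and \ref{sec:leak}. Let us first see how the theorem follows.

\paragraph{Proof of Theorem \ref{thm:main}.}
We may assume $\epsilon \leq 1/2$. The norm in \eqref{leak} is at most $1$, so it does not exceed its own power with exponent $2\epsilon$. Choose $m$ with $2\epsilon m \geq r+1$. Splitting $\psi_0 = \Pi_{>N}\psi_0 + \Pi_{\leq N}\psi_0$ and using that $U(t)$ is unitary, we get
\begin{equation}\label{tail}
N^r \|\Pi_{>4N}\psi(t)\|_0 \leq N^r \|\Pi_{>N}\psi_0\|_0 + C_{r,\epsilon} \la t \ra^\epsilon N^{-1} \|\psi_0\|_0 \, .
\end{equation}
For $a = 1$ or $a = 4$ and any $\psi \in L^2$, exchanging the sums over $N$ and $j$ shows that
$$
\|\psi\|_0^2 + \sum_{N = 1,2,4,8,\ldots} N^{2r} \|\Pi_{>aN}\psi\|_0^2
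$$
is comparable to $\|\psi\|_r^2$, with constants depending only on $r>0$. Square \eqref{tail}, sum over these $N$ and add $\|\psi(t)\|_0^2 = \|\psi_0\|_0^2$. This gives \eqref{growth}. \hfill $\Box$

\subsection{Proof of Proposition \ref{prop:F}}\label{sec:F}

Fix generators $b_1, \ldots, b_d$ of $\Lambda$, and put
$$
D := |\det(b_1 | \cdots | b_d)| \, , \qquad R_0 := \max\{3, D^{-1}, |b_1|, \ldots, |b_d|\} \, .
$$
Let $R \geq R_0$. Call a vector of $\Lambda$ \emph{short} if its length is at most $R$, and let $\cG$ be the finite family of the subspaces of $\R^d$ spanned by short vectors, including $\{0\}$. With $K := R^{d+3}$, define
\begin{equation}\label{defF}
F(j) := \max_{G \in \cG} F_G(j) \, , \qquad F_G(j) := \dist(j, G)^2 + K^{2 \dim G} \, .
\end{equation}
Property (1) holds because $F_{\{0\}}(j) = |j|^2+1$ and $F_G(j) \leq |j|^2 + K^{2d} = |j|^2 + R^{2\kappa}$.

To prove (2), let $|\Phi(j) - \Phi(j')| \leq R$ and let $G$ attain the maximum for $j$. It suffices to show that
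$$
k := j' - j \in G \, .
$$
Indeed, then $F(j') \geq F_G(j') = F_G(j) = F(j)$, and the opposite inequality follows by symmetry.

Suppose that $k \notin G$. Since $k$ is short, $G' := G + \R k$ belongs to $\cG$. We show that $F_{G'}(j) > F_G(j)$, a contradiction. Let $g := \dim G$, let $P_G$ be the orthogonal projector on $G$, and let $k^\perp := k - P_G k$.

Take a basis of $G$ made of short vectors, add $k$, and complete to a basis of $\R^d$ with some of the $b_i$. The determinant of these $d$ short vectors is a nonzero integer multiple of $D$, and it does not change if $k$ is replaced by $k^\perp$. By Hadamard's inequality $D \leq R^{d-1} |k^\perp|$, whence
\begin{equation}\label{height}
|k^\perp| \geq R^{-d} \, .
\end{equation}
Next, $F_G(j) \geq F_{\{0\}}(j)$ gives $|P_G j| \leq K^g$, and $2 j \cdot k = |j'|^2 - |j|^2 - |k|^2$ gives $|j \cdot k| \leq R^2$. Therefore
\begin{equation}\label{scal}
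|j \cdot k^\perp| = |j \cdot k - P_G j \cdot k| \leq R^2 + R K^g \leq 2 R^2 K^g \, .
\end{equation}
By Pythagoras' theorem, \eqref{height}, \eqref{scal} and $R \geq 3$,
$$
F_{G'}(j) - F_G(j) = (K^2 - 1) K^{2g} - \frac{(j \cdot k^\perp)^2}{|k^\perp|^2} \geq \big( R^{2d+6} - 1 - 4 R^{2d+4} \big) K^{2g} > 0 \, .
$$
This proves the proposition. \hfill $\Box$

\begin{remark}
Although we do not need it, the bound on chains of \cite[Proposition 2.5]{BM19} follows at once. The proof shows that $G$ attains the maximum for $j'$ as well. So every $j''$ reached from $j$ by steps which move $\Phi$ by at most $R$ lies in $j + G$ and satisfies $|P_G j''| \leq R^\kappa$. Thus $|j'' - j| \leq 2R^\kappa$, and there are $O(R^{d\kappa})$ such points.
\end{remark}

\subsection{Proof of Proposition \ref{prop:leak}}\label{sec:leak}

Fix $m \geq 1$. We write $a \lesssim b$ if $a \leq Cb$ with $C$ depending only on $m$, $V$ and $\sL$. The norm of $L^2(\R \times \T^d_\sL)$, and the operator norm on this space, are denoted by $\|\cdot\|$. For $u = \sum_j u_j(t) e^{\im j \cdot x}$ let
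$$
\widehat u(\tau, j) := \int_\R e^{-\im \tau t} u_j(t) \, dt \, , \qquad (\tau, j) \in \R \times \Lambda \, .
$$
For a measurable set $E \subset \R \times \Lambda$, let $\chi_E$ be the orthogonal projector which multiplies $\widehat u$ by the indicator function of $E$. The smoothness of $V$ enters only through the following standard fact.

\begin{lemma}\label{lem:V}
If $\dist(E, E') \geq h > 0$, then $\|\chi_E V \chi_{E'}\| \lesssim h^{-m}$.
\end{lemma}

\begin{proof}
Let $\phi$ be a Schwartz function on $\R^{1+d}$ whose Fourier transform equals $1$ near the origin and is supported in the ball of radius $1/2$. Regard $V$ as a function on $\R^{1+d}$ and set $V_h(z) := \int V(z - y/h) \phi(y) \, dy$. This function is $\sL$-periodic in $x$, and its Fourier transform is supported in the ball of radius $h/2$. Multiplication by $V_h$ thus moves frequencies by at most $h/2$, so $\chi_E V_h \chi_{E'} = 0$. Since $\phi$ has integral $1$ and all its other moments vanish, Taylor's formula gives $\|V - V_h\|_{L^\infty} \lesssim h^{-m}$.
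\end{proof}

Estimate \eqref{leak} is trivial for $t = 0$, and also for $N < R_0^\kappa$, as its left hand side is at most $1$. Moreover $\overline{\psi(-t)}$ solves \eqref{sch} with potential $V(-t,x)$. So we fix a time $T > 0$, a number $N \geq R_0^\kappa$ and a datum $\psi_0 = \Pi_{\leq N} \psi_0$ with $\|\psi_0\|_0 = 1$. We shall prove that
\begin{equation}\label{goal}
\|\Pi_{>4N} \psi(T)\|_0^2 \lesssim T R^{-m} \, , \qquad R := N^{1/\kappa} \, .
\end{equation}
Estimate \eqref{leak} is then \eqref{goal} with $2\kappa m$ in place of $m$. There are three steps.

\medskip
\noindent\underline{The barrier.}
Take $F$ from Proposition \ref{prop:F} and let $A := \{ j \in \Lambda \colon F(j) \leq 5N^2 \}$. By property (1),
\begin{equation}\label{incl}
\{ j \in \Lambda \colon |j| \leq 2N \} \subset A \subset \{ j \in \Lambda \colon |j| \leq 3N \} \, .
\end{equation}
Consider the subsets of $\R \times \Lambda$
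$$
X := \Phi(A) \cup \{ (\tau, j) \colon |j| \leq N \} \, , \qquad
Y := \Phi(\Lambda \setminus A) \cup \{ (\tau, j) \colon |j| > 4N \} \, .
$$
Then $\dist(X, Y) \geq R$. For the pair $\Phi(A)$, $\Phi(\Lambda \setminus A)$ this is property (2), and for the other three pairs it follows from \eqref{incl} and $N \geq R$. Hence the $1$-Lipschitz function $\rho := \dist(\cdot, X)$ vanishes on $X$ and is at least $R$ on $Y$. Define the nested layers
$$
B_n := \{ (\tau,j) \colon |\rho(\tau,j) - R/2| \leq nh \} \, , \qquad h := \frac{R}{4m} \, , \qquad n = 1, \ldots, m+1 \, .
$$
The barrier is $B_m$. Each of its points $(\tau, j)$ is at distance at least $R/4$ from $X \cup Y$, a set which contains $\Phi(j)$. Consequently
\begin{equation}\label{ell}
|j| > N \quad \text{and} \quad \big| \tau + |j|^2 \big| \geq R/4 \, , \qquad \forall (\tau, j) \in B_m \, .
\end{equation}

\medskip
\noindent\underline{Decay inside the barrier.}
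Let $u(t) := e^{-t/T} \psi(t)$ for $t \geq 0$ and $u(t) := 0$ for $t < 0$, so that $\|u\|^2 = T/2$. Equation \eqref{sch} and an integration by parts give
\begin{equation}\label{FT}
\big( T^{-1} + \im (\tau + |j|^2) \big) \, \widehat u(\tau, j) + \im \, \widehat{Vu}(\tau, j) = (\psi_0)_j \, .
\end{equation}
The right hand side vanishes for $|j| > N$. So, by \eqref{ell}, we have $\frac R4 |\widehat u| \leq |\widehat{Vu}|$ on $B_m$. Since $B_n$ is at distance at least $h$ from the complement of $B_{n+1}$, Plancherel's theorem and Lemma \ref{lem:V} yield
$$
R \, \|\chi_{B_n} u\| \leq 4 \|\chi_{B_n} V u\| \lesssim \|\chi_{B_{n+1}} u\| + R^{-m} \|u\| \, , \qquad n = 1, \ldots, m \, .
$$
Combining these $m$ inequalities with $\|\chi_{B_{m+1}} u\| \leq \|u\|$, we obtain
\begin{equation}\label{mid}
\|\chi_{B_1} u\| \lesssim R^{-m} \|u\| \, .
\end{equation}

\medskip
\noindent\underline{Energy estimate beyond the barrier.}
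Let $Q := \chi_{\{\rho > R/2\}}$ and $v := Qu$. Multiply \eqref{FT} by the indicator function of $\{\rho > R/2\}$. This removes the right hand side, which is supported in $X$, and leaves
\begin{equation}\label{eqv}
\big( \partial_t + T^{-1} - \im \Delta + \im V \big) v = f \quad \text{on } \R \times \T^d_\sL \, , \qquad f := \im \, [V, Q] u \, .
\end{equation}
As $[V,Q] = (1-Q) V Q - Q V (1-Q)$, we have
$$
[V,Q] (1 - \chi_{B_1}) = \chi_{\{\rho \leq R/2\}} V \chi_{\{\rho > R/2 + h\}} - \chi_{\{\rho > R/2\}} V \chi_{\{\rho < R/2 - h\}} \, ,
$$
and this operator has norm $\lesssim R^{-m}$ by Lemma \ref{lem:V}. Together with \eqref{mid} and $\|[V,Q]\| \leq 2\|V\|_{L^\infty}$, this shows that $\|f\| \lesssim R^{-m} \|u\|$.

By \eqref{eqv}, the function $e^{-\im t \Delta} v(t)$ has the square integrable derivative $e^{-\im t \Delta}(f - T^{-1} v - \im V v)$, so it belongs to $H^1(\R, L^2)$. Thus $v(t)$ is continuous with values in $L^2$, it tends to $0$ as $t \to -\infty$, and $\|v(t)\|_0^2$ is absolutely continuous. Since $V$ is real,
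$$
\frac{d}{dt} \|v(t)\|_0^2 = 2 \, {\rm Re} \, \la f(t), v(t) \ra_{L^2} - 2T^{-1} \|v(t)\|_0^2 \leq 2 \|f(t)\|_0 \|v(t)\|_0 \, .
$$
Integrating from $-\infty$ to $T$, we find
$$
\|v(T)\|_0^2 \leq 2 \|f\| \|v\| \lesssim R^{-m} \|u\|^2 \leq T R^{-m} \, .
$$
Finally, $\rho \geq R$ whenever $|j| > 4N$. Hence $\Pi_{>4N} v(t) = \Pi_{>4N} u(t)$ for almost every $t$, and by continuity for every $t > 0$. In particular
$$
\|\Pi_{>4N} \psi(T)\|_0^2 = e^2 \, \|\Pi_{>4N} v(T)\|_0^2 \lesssim T R^{-m} \, .
$$
This is \eqref{goal}. Proposition \ref{prop:leak}, and with it Theorem \ref{thm:main}, is proved. \hfill $\Box$

\end{document}
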